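\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\mathbf{curl}\,}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\HN}{\mathbf{H}_N}
\newcommand{\XN}{\mathbf{X}_N}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Ze}{\mathbf{Z}}
\newcommand{\cN}{\mathcal{N}}
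\newcommand{\cE}{\mathcal{E}_L}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Cc}{\mathscr{C}^\infty_c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\LARGE Domain monotonicity and trapped modes\\[5pt] in electromagnetic waveguides}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We study Maxwell's operator in geometric perturbations of a straight waveguide with perfectly conducting walls. In general its spectrum is not monotone with respect to the domain. We prove that monotonicity nevertheless holds at the round and square guides: every connected open set which strictly contains one of them has spectrum below the cut-off. Hence every exterior bump traps a mode, whatever its size and shape. In the other direction, axisymmetric constrictions of the round guide have no discrete spectrum. In a rectangular guide, adding metal in the central half without creating a short circuit, or opening the wall outside this half, always traps a mode, and these two zones are optimal. For general cross-sections, we show that the effect of bumps and of thin obstacles of arbitrary shape is governed by the sign of the radiation pressure of the cut-off modes.

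\section{Introduction}

The simplest way to trap a wave in a pipe is to make the pipe wider somewhere. For the Dirichlet Laplacian this always works. The bottom of the spectrum decreases when the domain grows, so that an exterior bump creates an eigenvalue below the essential spectrum, while an interior bump creates none (see \cite{Jone53,BGRS97}). This monotonicity and the binding effect of curvature \cite{GoJa92,DuEx95} account for most of the known trapped modes in quantum waveguides.

For Maxwell's equations, monotonicity is false. Extending an electric field by zero to a larger domain leaves a surface charge on the part of the wall which has been removed, and restoring the divergence free condition increases the Rayleigh quotient. For a long time, trapped modes were known mainly in geometries which reduce to scalar problems \cite{ExSe90,GoJa92} or in particular junctions \cite{AYCM06}. Briet, Cassier, Ourmi\`eres-Bonafos and Zaccaron \cite{BCOZ25} gave a sufficient condition for bent guides. Bonnet-Ben Dhia, Chesnel and Fliss \cite{BCF25} treated resonators which are cylindrical or large enough, two junctions of square guides, and variations of the material coefficients. They also exhibited waveguides for which monotonicity fails, and asked the following questions \cite[\S8]{BCF25}. Do exterior bumps trap electromagnetic waves, at least when they are small and smooth? Do small conducting obstacles create positive eigenvalues? Can one prove absence of discrete spectrum?

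Microwave engineering has a first order answer, usually called Slater's rule \cite{Slat46} (see \cite{LaZa21} for a proof in cavities). A frequency goes down if one removes metal where the magnetic energy exceeds the electric energy, or adds metal where the reverse holds. On the wall, the difference of the two energy densities is the radiation pressure. With the same type of approximation, Stupakov and Kurennoy \cite{StKu94,KuSt95} predicted trapped modes near small discontinuities of a guide. Such expansions give no information on large perturbations, and they are not uniform with respect to the shape of small ones.

The purpose of this article is to answer the three questions, and to show that in the standard waveguides the answers require no smallness assumption. We obtain the following results.
\begin{enumerate}
\item For the round and square guides, \emph{every} enlargement creates spectrum below the cut-off (Theorem \ref{ThmMain}). Conversely, a constriction $\{r<R(z)\}$ of the round guide \emph{never} does (Theorem \ref{ThmConstr}).
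\item For rectangular guides, Slater's rule guarantees a trapped mode for perturbations of arbitrary size, provided that the two broad walls are not short-circuited (Theorem \ref{ThmRect}). Obstacles, dents, bumps and side branches can be combined.
\item Every smooth guide has a strip of wall through which any enlargement creates spectrum below the cut-off. Up to a borderline case, we also characterize the sections for which all shallow bumps do so (Theorem \ref{ThmGeneral}).
\item For any section, near an axial line where the electric energy dominates, every conducting obstacle creates a positive eigenvalue, whatever its shape and length (Theorem \ref{ThmObst}).
\end{enumerate}

As in \cite{GoJa92}, our test fields are corrections of a slowly truncated cut-off mode. We construct the corrections in two ways. For enlargements, we prove that in the absence of spectrum below the cut-off, the current carried by the removed wall has at most the energy of its charge. Both energies are measured with the same \emph{scalar} Dirichlet Green function, and the positivity of this function leads to a contradiction. The use of fields with components in $\mH^1_0$ comes from Rohleder \cite{Rohl25} (see also \cite[\S5.1]{BCF25} and \cite{FeMa26}). For added metal, we slice the domain along surfaces tangent to both the electric and the magnetic field of the cut-off mode. This is in the spirit of transmission line theory and of the static inequalities of Schiffer \cite{Schi57} and Schulgasser \cite{Schu76}.

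Section \ref{SecSetting} fixes the notation. Section \ref{SecMain} deals with enlargements of the round and square guides. Section \ref{SecAbsence} contains the results of absence of discrete spectrum, together with a criterion for small smooth deformations. Enlargements for general sections are studied in Section \ref{SecGeneral}, and guides containing conductors in Section \ref{SecMetal}. We end with some open questions and an Appendix where two auxiliary lemmas are proved.

\section{The electric operator and the cut-off modes}\label{SecSetting}

Let $\Om\subset\R^3$ be open. Functions are real valued unless complex ones are explicitly introduced, and they are extended by zero outside their domain. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mL^2(\R^3)$, and $(\be_x,\be_y,\be_z)$ for the canonical basis. Introduce the spaces
\[
\begin{array}{rcl}
\HN(\Om)&:=&\mbox{closure of $\Cc(\Om)^3$ for the norm }(\|\E\|^2+\|\curl\E\|^2)^{1/2}\\[2pt]
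\Gr(\Om)&:=&\mbox{closure of $\nabla\Cc(\Om)$ in }\mL^2(\Om)^3\\[2pt]
\Ze(\Om)&:=&\{\E\in\HN(\Om)\,|\,\curl\E=0\}\\[2pt]
\XN(\Om)&:=&\{\E\in\HN(\Om)\,|\,\div\E=0\mbox{ in }\Om\}.
\end{array}
\]
The electric operator $A=\curl\curl$ is the self-adjoint operator associated with the form $\|\curl\E\|^2$, $\E\in\XN(\Om)$, in the space $\Gr(\Om)^\perp$ of divergence free fields. Since $\Ze(\Om)=\Gr(\Om)\oplus\ker A$, the min-max principle gives, for $\lambda>0$,
\begin{align}
\sigma(A)\cap[0;\lambda)=\emptyset\quad&\Leftrightarrow\quad\|\curl\E\|^2\ge\lambda\,\dist(\E,\Gr(\Om))^2\quad\forall\E\in\HN(\Om),\label{MinMaxG}\\
\sigma(A)\cap(0;\lambda)=\emptyset\quad&\Leftrightarrow\quad\|\curl\E\|^2\ge\lambda\,\dist(\E,\Ze(\Om))^2\quad\forall\E\in\HN(\Om),\label{MinMaxZ}
\end{align}
where the distances are taken in $\mL^2$.

The reference guide is $\Pi:=S\times\R$, where $S\subset\R^2$ is a bounded simply connected Lipschitz domain. Denote by $\lambda_N=\lambda_N(S)=k^2$, $k>0$, the first positive eigenvalue of the Neumann Laplacian in $S$, and by $\cN$ the corresponding eigenspace. For any open set $\mathcal O$, let $\lambda_D(\mathcal O)$ be the bottom of the spectrum of the Dirichlet Laplacian. One has $\lambda_N<\lambda_D(S)$ \cite{Filo05}. To $\varphi\in\cN$, we associate the cut-off mode and its pressure
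\[
\E_\varphi:=(\partial_y\varphi,-\partial_x\varphi,0)^\top\quad\mbox{in }\Pi,\qquad\qquad P_\varphi:=k^2\varphi^2-|\nabla\varphi|^2.
\]
Since $\curl\E_\varphi=k^2\varphi\,\be_z$, the function $P_\varphi$ is the magnetic energy density minus the electric one. Fix $\chi\in\Cc(\R)$ with $\chi\ge0$ and $\chi=1$ on $[-1;1]$. For $L\ge1$, set $\chi_L(z):=\chi(z/L)$ and $\E_{\varphi,L}:=\chi_L\E_\varphi\in\XN(\Pi)$. Define
\[
\fa(\E,\F):=(\curl\E,\curl\F)-k^2(\E,\F),\qquad\fa(\E):=\fa(\E,\E).
\]
From $\curl\E_{\varphi,L}=k^2\chi_L\varphi\,\be_z+\chi_L'\nabla\varphi$, we get
\begin{equation}\label{Trunc}
\fa(\E_{\varphi,L})=\|\chi_L'\nabla\varphi\|^2\le C/L.
\end{equation}
The constants $C,c>0$ never depend on $L$.

We will use the classical decomposition into TE and TM modes \cite{Cess96,Filo19} in the following form. The operator in $\Pi$ has spectrum $[\lambda_N;+\infty)$. Moreover, if $\varphi_1,\dots,\varphi_d$ is an orthonormal basis of $\cN$, then every $\E\in\XN(\Pi)$ can be written as $\E=\sum_jf_j(z)\E_{\varphi_j}+\E^\perp$ with $f_j\in\mH^1(\R)$ and
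\begin{equation}\label{Modal}
\fa(\E)\ge c\,\Big(\sum_j\|f_j'\|^2_{\mL^2(\R)}+\|\E^\perp\|^2+\|\curl\E^\perp\|^2\Big).
\end{equation}
Here $\E^\perp$ collects the other modes, whose cut-offs are the higher Neumann eigenvalues and the Dirichlet eigenvalues of $S$.

We call \emph{waveguide} an unbounded connected open set $\Om$ with Lipschitz boundary which, outside a bounded region, consists of finitely many semi-infinite cylinders with disjoint closures. Their sections $S_m$ are assumed to be bounded, simply connected, Lipschitz, and such that $\lambda_N(S_m)\ge\lambda_N$. The set $\R^3\setminus\overline\Om$ then has one unbounded component $M_0$ and finitely many bounded ones $M_1,\dots,M_J$, all with disjoint closures. The bounded components are the \emph{floating conductors}. There are none when $\partial\Om$ is connected, which is the standing assumption of \cite{BCF25}. In a waveguide, $\HN(\Om)$ is the set of fields of $\mL^2(\R^3)^3$ with curl in $\mL^2(\R^3)^3$ which vanish a.e. outside $\Om$. The following standard facts (see \cite{FeMa24,BCF25}) are proved in the Appendix.

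\begin{lemma}\label{LemBasic}
Let $\Om$ be a waveguide. Then the spectrum of $A$ in $[0;\lambda_N)$ is discrete. The space $\Ze(\Om)$ is the closure of the gradients of compactly supported Lipschitz functions which vanish on $M_0$ and are constant on each $M_j$. If there is no floating conductor, then $\ker A=\{0\}$.
\end{lemma}

We say that a waveguide \emph{traps a mode} if $A$ has an eigenvalue in $(0;\lambda_N)$.

Finally, we call $S$ \emph{regular} if $\cN\subset\mathscr C^1(\overline S)$. Smooth sections and rectangles are regular. Let $\bnu=(\nu_x,\nu_y,0)^\top$ be the outward unit normal to $\partial\Pi$ and set $\btau:=(-\nu_y,\nu_x,0)^\top$. For regular $S$, $\psi\in\mH^1(\R^3)$ and $\F=(F_x,F_y,0)^\top\in\mH^1(\R^3)^3$, integration by parts in $\Pi$ gives
\begin{equation}\label{ChargeCurrent}
(\E_{\varphi,L},\nabla\psi)=\int_{\partial\Pi}\chi_L\,\partial_\tau\varphi\;\psi\,d\sigma,\qquad
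\fa(\E_{\varphi,L},\F)=k^2\int_{\partial\Pi}\chi_L\,\varphi\,\F\cdot\btau\,d\sigma-(\chi_L''\E_\varphi,\F).
\end{equation}
In physical terms, the wall carries the charge $\partial_\tau\varphi$ and the current $k\varphi\btau$.

\section{Enlargements of the round and square waveguides}\label{SecMain}

An \emph{enlargement} of $\Pi$ is a connected open set $\Om\supsetneq\Pi$. We assume no regularity, and $\Om\setminus\Pi$ may be unbounded. The \emph{aperture} $\Gamma:=\Om\cap\partial\Pi$ is a non-empty relatively open subset of $\partial\Pi$.

\begin{theorem}\label{ThmMain}
Assume that $S$ is a disk or a square. Then for every enlargement $\Om$ of $\Pi$, there holds
\[
\inf\sigma(A)<\lambda_N.
\]
In particular, every waveguide without floating conductor which strictly contains $\Pi$ traps a mode.
\end{theorem}

\begin{remark}
This applies to all exterior bumps, and to junctions obtained by attaching to $\Pi$ other branches of the same section, at arbitrary angles. One example is the six legs geometry of \cite[\S5.2]{BCF25}, for which the argument given there relies on a numerically computed eigenvalue.
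\end{remark}

\begin{remark}
Taking $\Om=S'\times\R$, we find that $\lambda_N(S')<\lambda_N(S)$ for every bounded simply connected Lipschitz domain $S'\supsetneq S$. For the disk, this follows from the Szeg\H{o}--Weinberger inequality \cite{Wein56}. For the square, it is proved in \cite[Prop.~4.1]{CFHLLS} when $S'$ is convex.
\end{remark}

\subsection{An inequality between currents and charges}\label{ParaIneq}

In this paragraph, $S$ is any regular section and $\Om$ is an enlargement such that
\begin{equation}\label{Absurd}
\inf\sigma(A)\ge k^2.
\end{equation}
We first need to know that $k^2$ lies strictly below the Dirichlet spectrum of $\Om$. This follows from the result of Ferraresso and Marletta \cite{FeMa26}, which extends \cite{Rohl25} to general open sets. In the Appendix, we give a short proof with an explicit constant.

\begin{lemma}\label{LemDir}
For every non-empty open set $\Om\subset\R^3$, there holds $\inf\sigma(A)\le\frac79\lambda_D(\Om)$.
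\end{lemma}

Thus under (\ref{Absurd}), the scalar Helmholtz form is coercive:
\begin{equation}\label{Coercive}
q(u):=\|\nabla u\|^2-k^2\|u\|^2\ge\tfrac29\|\nabla u\|^2\ge\tfrac27k^2\|u\|^2,\qquad\forall u\in\mH^1_0(\Om;\mathbb C).
\end{equation}
For $f\in\mL^\infty(\partial S;\mathbb C)$, seen as a function on $\partial\Pi$, define the energy
\begin{equation}\label{DefEnergy}
\cE(f):=\max_{u\in\mH^1_0(\Om;\mathbb C)}\Big(2\,\mathrm{Re}\int_{\partial\Pi}\chi_Lf\,\overline u\,d\sigma-q(u)\Big).
\end{equation}
It depends only on the values of $f$ on $\Gamma$. By the Lax--Milgram lemma and the trace theorem in $\Pi$, there is a unique maximizer $u_f$. It is linear in $f$, real when $f$ is real, and satisfies
\begin{equation}\label{Maximizer}
\cE(f)=q(u_f)=\int_{\partial\Pi}\chi_Lf\,\overline{u_f}\,d\sigma,\qquad\qquad\|u_f\|\le C\sqrt L\,\|f\|_{\mL^\infty}.
\end{equation}
In particular $\cE$ is a non-negative quadratic form, and $\cE(f+ig)=\cE(f)+\cE(g)$ for real $f$, $g$.

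\begin{lemma}\label{LemPos}
$i)$ If $|f|\le g$ on $\Gamma$, then $\cE(f)+\cE(g-|f|)\le\cE(g)$.\\
$ii)$ If $\cE(f)\to0$ as $L\to+\infty$, then $f=0$ a.e. on $\Gamma$.
\end{lemma}
\begin{proof}
We have $q(|u|)\le q(u)$. Replacing $u$ by $|u|$ in (\ref{DefEnergy}) shows that $\cE(f)\le\cE(|f|)$ and, by uniqueness of the maximizer, that $u_{|f|}\ge0$. Then $i)$ follows from
\[
\cE(g)=\cE(|f|)+\cE(g-|f|)+2\int_{\Gamma}\chi_L(g-|f|)\,u_{|f|}\,d\sigma.
\]
For $u\in\Cc(\Om)$ and $L$ large, we have $|\int_\Gamma fu\,d\sigma|^2\le\cE(f)\,q(u)$. This gives $ii)$.
\end{proof}

\begin{proposition}\label{PropKey}
Under (\ref{Absurd}), for every $\varphi\in\cN$ there holds
\begin{equation}\label{Key}
\cE(k\varphi\nu_x)+\cE(k\varphi\nu_y)\le\cE(\partial_\tau\varphi)+C/L.
\end{equation}
\end{proposition}
\begin{proof}
Let $\F=(F_x,F_y,0)^\top\in\mH^1_0(\Om)^3$ and set $\E:=\E_{\varphi,L}-\F\in\HN(\Om)$. The squared norm of the projection of $k\E$ on $\Gr(\Om)$ is the supremum of $2k(\E,\nabla\psi)-\|\nabla\psi\|^2$ over $\psi\in\mH^1_0(\Om)$. Hence (\ref{MinMaxG}) and (\ref{Absurd}) yield
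\begin{equation}\label{Key1}
0\le\fa(\E)+\sup_{\psi\in\mH^1_0(\Om)}\big(2k(\E,\nabla\psi)-\|\nabla\psi\|^2\big).
\end{equation}
By (\ref{ChargeCurrent}), we have $(\E,\nabla\psi)=\int_{\partial\Pi}\chi_L\partial_\tau\varphi\,\psi\,d\sigma+(\div\F,\psi)$. We estimate the last term by
\[
2k(\div\F,\psi)\le\|\div\F\|^2+k^2\|\psi\|^2.
\]
This step plays the role of the Lorenz gauge: it decouples $\F$ from $\psi$. It shows that the supremum in (\ref{Key1}) is at most $\|\div\F\|^2+k^2\cE(\partial_\tau\varphi)$. On the other hand, since $\F\in\mH^1_0(\Om)^3$, we have $\fa(\F)+\|\div\F\|^2=q(F_x)+q(F_y)$. Expanding $\fa(\E)$ with (\ref{Trunc}) and (\ref{ChargeCurrent}), we obtain
\[
0\le\frac CL+2(\chi_L''\E_\varphi,\F)-2k^2\int_{\partial\Pi}\chi_L\varphi\,(\nu_xF_y-\nu_yF_x)\,d\sigma+q(F_x)+q(F_y)+k^2\cE(\partial_\tau\varphi).
\]
Choose $F_x=-k^2u_{\varphi\nu_y}$ and $F_y=k^2u_{\varphi\nu_x}$. By (\ref{Maximizer}), the boundary term and the two terms involving $q$ add up to $-k^2(\cE(k\varphi\nu_x)+\cE(k\varphi\nu_y))$. Moreover $\|\chi_L''\E_\varphi\|\le CL^{-3/2}$ and $\|\F\|\le C\sqrt L$. Dividing by $k^2$ gives (\ref{Key}).
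\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

Assume (\ref{Absurd}). The idea is to use two polarizations, so that the current of one can compensate for the charge of the other. Let $\varphi_1,\varphi_2\in\cN$. Adding the two inequalities (\ref{Key}) and dropping two non-negative terms, we get
\begin{equation}\label{TwoPol}
\cE(k\varphi_1\nu_x)+\cE(k\varphi_2\nu_y)\le\cE(\partial_\tau\varphi_1)+\cE(\partial_\tau\varphi_2)+C/L.
\end{equation}

\subsubsection*{The square}
By scaling, we can take $S=(-\pi/2;\pi/2)^2$, $k=1$, $\varphi_1=\sin x$, $\varphi_2=\sin y$. On $\partial S$, we have
\[
\varphi_1\nu_x=|\nu_x|\ge|\nu_x|\cos y=|\partial_\tau\varphi_2|,\qquad\qquad\varphi_2\nu_y=|\nu_y|\ge|\nu_y|\cos x=|\partial_\tau\varphi_1|.
\]
Therefore (\ref{TwoPol}) and Lemma \ref{LemPos} $i)$ imply
\[
\cE\big(|\nu_x|(1-\cos y)\big)+\cE\big(|\nu_y|(1-\cos x)\big)\le C/L.
\]
By Lemma \ref{LemPos} $ii)$, both densities vanish a.e. on $\Gamma$. This is impossible, because their sum is positive except at the midpoints of the sides.

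\subsubsection*{The disk}
Set $g:=k(\varphi_1\nu_x+\varphi_2\nu_y)/\sqrt2$ and $f:=\partial_\tau(\varphi_1+i\varphi_2)$. By the parallelogram law, $\cE(g)$ is at most the left-hand side of (\ref{TwoPol}). Thus $\cE(g)\le\cE(f)+C/L$. By Lemma \ref{LemPos}, this is impossible as soon as $g>|f|$, that is when
\begin{equation}\label{CritDisk}
k\,(\varphi_1\nu_x+\varphi_2\nu_y)>\sqrt2\;|\partial_\tau(\varphi_1+i\varphi_2)|\qquad\mbox{on }\partial S.
\end{equation}
For the unit disk, $k=j'_{1,1}=1.841\dots$ is the first positive zero of $J_1'$. In polar coordinates, take $\varphi_1+i\varphi_2=J_1(kr)e^{i\theta}/J_1(k)$. Then (\ref{CritDisk}) reads $k>\sqrt2$, which is true.

In both cases (\ref{Absurd}) is false. The last assertion of the theorem follows from Lemma \ref{LemBasic}.\hfill$\square$

\section{Absence of discrete spectrum}\label{SecAbsence}

\subsection{Constrictions of the round waveguide}

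Here $S$ is the unit disk, $k=j'_{1,1}$, and $(r,\theta,z)$ are the cylindrical coordinates.

\begin{theorem}\label{ThmConstr}
Let $R:\R\to[0;1]$ be lower semi-continuous and not identically zero. Then in $\Om=\{r<R(z)\}$, the operator $A$ has no spectrum below $\lambda_N$.
\end{theorem}

\begin{remark}
Steps, irises and corrugations of any depth are allowed. Together with Theorem \ref{ThmMain}, this shows that for local perturbations $\{r<R(z)\}$ of the round guide, Maxwell's operator behaves like the Dirichlet Laplacian: bulges trap and constrictions do not. The symmetry is needed, see Remark \ref{RmkDent}.
\end{remark}

\begin{proof}
We work with complex fields. Rotations about the axis commute with $\curl$ and with the projection on $\Gr(\Om)$. By density, it is therefore enough to check (\ref{MinMaxG}) for fields of $\Cc(\Om)^3$ of the form $\E=e^{im\theta}(E_r,E_\theta,E_z)$ in the cylindrical frame, with components depending on $(r,z)$ only. By conjugation we can assume that $m\ge0$. Then $\curl\E=e^{im\theta}(B_r,B_\theta,B_z)$ with
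\[
B_r=\frac{im}rE_z-\partial_zE_\theta,\qquad B_\theta=\partial_zE_r-\partial_rE_z,\qquad B_z=\frac{\partial_r(rE_\theta)-imE_r}r.
\]
We look for a Lipschitz function $\psi$ with compact support in $\Om$ such that $k\|\E-\nabla\psi\|\le\|\curl\E\|$. Set
\[
\psi_0(r,z):=-\int_r^1E_r(\rho,z)\,d\rho,\qquad w:=E_z-\partial_z\psi_0,\qquad\mbox{so that }B_\theta=-\partial_rw.
\]
The shape of $\Om$ ensures that $\psi_0$ has compact support in $\Om$. Since $k^2<\lambda_D(S)$, we also have
\begin{equation}\label{PoincDisk}
k^2\int_0^1|v|^2\,r\,dr\le\int_0^1|\partial_rv|^2\,r\,dr\qquad\mbox{for smooth $v$ such that }v(1)=0.
\end{equation}

\noindent\textit{Case $m\ge2$.} Take $\psi=rE_\theta e^{im\theta}/(im)$. Then $\E-\nabla\psi=\frac r{im}e^{im\theta}(-B_z,0,B_r)$, and we conclude because $k<2$.

\medskip\noindent\textit{Case $m=0$.} Take $\psi=\psi_0$. Then $\E-\nabla\psi=(0,E_\theta,w)$. Since $\int_0^1|B_z|^2r\,dr=\int_0^1(|\partial_rE_\theta|^2+|E_\theta/r|^2)\,r\,dr$, it suffices to apply (\ref{PoincDisk}) to $E_\theta$ and $w$.

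\medskip\noindent\textit{Case $m=1$.} This harmonic contains the cut-off mode, so no loss is allowed. We use the convex combination of the two previous choices of $\psi$ which vanishes on that mode. Set $f(r):=J_1(kr)$. Then $(rf')'=f/r-k^2rf$, $f(0)=f'(1)=0$, and $f,f'>0$ in $(0;1)$. Define on $[0;1)$
\[
U(r):=k^2\int_r^1\rho f(\rho)\,d\rho,\qquad V(r):=\int_r^1\frac{f(\rho)}\rho\,d\rho,\qquad\eta:=\frac VU.
\]
The equation for $f$ gives $U-V=rf'$, and clearly $k^2r^2V\le U$. Hence
\begin{equation}\label{Eta}
\eta(0)=1,\qquad0<\eta\le1,\qquad k^2r^2\eta\le1.
\end{equation}
Take $\psi:=((1-\eta)\psi_0-i\eta rE_\theta)e^{i\theta}$. It is Lipschitz because the first factor is smooth in $(r,z)$ and vanishes at $r=0$. With $u:=-irE_\theta-\psi_0$, we have $\psi=(\psi_0+\eta u)e^{i\theta}$, and we find
\[
\curl\E=e^{i\theta}\Big(\frac{i(w-\partial_zu)}r,\,-\partial_rw,\,\frac{i\partial_ru}r\Big),\qquad
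\E-\nabla\psi=e^{i\theta}\Big(-\partial_r(\eta u),\,\frac{i(1-\eta)u}r,\,w-\eta\partial_zu\Big).
\]
We compare these fields for each fixed $z$. By convexity, $|w-\eta\partial_zu|^2\le(1-\eta)|w|^2+\eta|w-\partial_zu|^2$. With (\ref{PoincDisk}) and (\ref{Eta}), this yields
\begin{equation}\label{Constr1}
k^2\int_0^1|w-\eta\partial_zu|^2\,r\,dr\le\int_0^1(|B_\theta|^2+|B_r|^2)\,r\,dr.
\end{equation}
For the other components we use Jacobi's factorization. Write $u=Ug$, where $g$ is smooth and vanishes near $r=1$. Then $\eta u=Vg$ and $(1-\eta)u=rf'g$. Moreover $\partial_rg=O(r)$ because $B_z$ is bounded. Since $U'/r=-k^2f$ and $rV'=-f$ vanish at $r=0$, integration by parts gives
\[
\int_0^1\frac{|\partial_r(Ug)|^2}r\,dr=\int_0^1\frac{U^2}r|\partial_rg|^2+k^2Uf'|g|^2\,dr,\qquad
\int_0^1r|\partial_r(Vg)|^2dr=\int_0^1rV^2|\partial_rg|^2+Vf'|g|^2\,dr.
\]
In the following combination, the coefficient of $|g|^2$ is $k^2f'(U-V-rf')=0$. Therefore, by (\ref{Eta}),
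\begin{equation}\label{Constr2}
\int_0^1\Big(|B_z|^2-k^2|\partial_r(\eta u)|^2-k^2\frac{(1-\eta)^2|u|^2}{r^2}\Big)r\,dr=\int_0^1\frac{U^2}r(1-k^2r^2\eta^2)|\partial_rg|^2\,dr\ge0.
\end{equation}
Combining (\ref{Constr1}) and (\ref{Constr2}) and integrating in $\theta$, $z$ ends the proof.
\end{proof}

\subsection{Small smooth deformations}

We now justify Slater's rule at the cut-off in its usual, perturbative, form. We will use it to show that our other results are sharp. Let $S$ be regular and $\X\in\Cc(\R^3)^3$. For small $\eps>0$, set $\Psi_\eps:=\mathrm{Id}+\eps\X$ and $\Om_\eps:=\Psi_\eps(\Pi)$. Define on $\cN$ the quadratic form
\[
m_{\X}(\varphi):=\int_{\partial\Pi}P_\varphi\;\X\cdot\bnu\,d\sigma.
\]

\begin{proposition}\label{PropSmall}
If $m_{\X}(\varphi)>0$ for some $\varphi\in\cN$, then $\Om_\eps$ traps a mode for all small $\eps>0$. If $m_{\X}$ is negative definite, then for all small $\eps>0$ the operator in $\Om_\eps$ has no spectrum below $\lambda_N$.
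\end{proposition}

\begin{remark}\label{RmkDent}
For each point of the circle, there is a $\varphi\in\cN$ which vanishes at that point and such that $P_\varphi<0$ there. Hence a small smooth dent of the round guide, localized near one point, traps a mode.
\end{remark}

\begin{proof}
Pulling back fields as one-forms by $\Psi_\eps$ (the Piola transform) identifies $\HN(\Om_\eps)$, $\Gr(\Om_\eps)$ with $\HN(\Pi)$, $\Gr(\Pi)$. The squared norms of a field and of its curl become $(\mathbb M\E,\E)$ and $(\mathbb M^{-1}\B,\B)$, where $\B:=\curl\E$ and
\[
\mathbb M:=\det(D\Psi_\eps)(D\Psi_\eps^\top D\Psi_\eps)^{-1}=\mathrm{Id}+\eps\mathbb M_1+O(\eps^2),\qquad\mathbb M_1:=(\div\X)\,\mathrm{Id}-D\X-D\X^\top.
\]
Let $|\E|_*^2$ be the integral of $|\E|^2+|\B|^2$ over $\Pi\cap\mathrm{supp}\,\X$. The form $\fa$ becomes
\[
\fa_\eps(\E)=\fa(\E)-\eps\,\fb(\E)+O(\eps^2)|\E|^2_*,\qquad\fb(\E):=(\mathbb M_1\B,\B)+k^2(\mathbb M_1\E,\E)=\int_\Pi\mathbb T:D\X,
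\]
with $\mathbb T:=(|\B|^2+k^2|\E|^2)\mathrm{Id}-2\B\otimes\B-2k^2\E\otimes\E$. For $\E=\E_\varphi$, we have $\div\mathbb T=2\B\times\curl\B+2k^2\E\times\curl\E=0$ in $\Pi$, and $\mathbb T\bnu=k^2P_\varphi\bnu$ on $\partial\Pi$. Thus $\fb(\E_\varphi)=k^2m_{\X}(\varphi)$.

Assume that $m_{\X}(\varphi)>0$. For $\psi\in\mH^1_0(\Pi)$, we have $(\mathbb M\E_{\varphi,L},\nabla\psi)=((\mathbb M-\mathrm{Id})\E_{\varphi,L},\nabla\psi)$. Hence the $\mathbb M$-orthogonal projection of $\E_{\varphi,L}$ on $\Gr(\Pi)$ has norm $O(\eps)$, uniformly in $L$. If the inequality in (\ref{MinMaxG}) held in $\Om_\eps$ with $\lambda=k^2$, we would get $0\le C/L-\eps k^2m_{\X}(\varphi)+C\eps^2$ for all large $L$. This is false for small $\eps$, and Lemma \ref{LemBasic} provides the trapped mode.

Assume now that $m_{\X}$ is negative definite. Decompose $\E\in\XN(\Pi)$ as in (\ref{Modal}) and set $\varphi:=\sum_jf_j(0)\varphi_j$. Then $|\E-\E_\varphi|_*^2\le C\fa(\E)$. With Young's inequality, we deduce
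\[
-\fb(\E)\ge c\|\varphi\|^2_{\mL^2(S)}-C\fa(\E),\qquad\qquad|\E|_*^2\le C\big(\|\varphi\|^2_{\mL^2(S)}+\fa(\E)\big).
\]
Therefore $\fa_\eps(\E)\ge(1-C\eps)\fa(\E)+\eps(c-C\eps)\|\varphi\|^2_{\mL^2(S)}\ge0$ for small $\eps$. Every element of $\HN(\Pi)$ differs from such an $\E$ by an element of $\Gr(\Pi)$. So the inequality in (\ref{MinMaxG}) holds in $\Om_\eps$ with $\lambda=k^2$.
\end{proof}

\section{Enlargements for general cross-sections}\label{SecGeneral}

In this section, $S$ is smooth. On $\partial S$ we have $P_\varphi=k^2\varphi^2-(\partial_\tau\varphi)^2$. With $d=\dim\cN$, define
\[
P_\star:=\max\Big\{\min_{\partial S}\sum_{j=1}^dP_{\varphi_j}\ \Big|\ \varphi_1,\dots,\varphi_d\in\cN,\ \sum_{j=1}^d\|\varphi_j\|^2_{\mL^2(S)}=1\Big\}.
\]
Thus $P_\star>0$ means that some mixture of polarizations pushes the whole wall outwards.

\begin{theorem}\label{ThmGeneral}
$i)$ Let $p\in\partial S$ be such that $P_\varphi(p)>0$ for some $\varphi\in\cN$; such points always exist. Then there is an open arc $\gamma\ni p$ such that $\inf\sigma(A)<\lambda_N$ for every enlargement whose aperture lies in $\gamma\times\R$.\\[2pt]
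$ii)$ If $P_\star>0$, there is $\delta>0$ such that $\inf\sigma(A)<\lambda_N$ for every enlargement contained in the $\delta$-neighborhood of $\Pi$.\\[2pt]
$iii)$ If $P_\star<0$, there are arbitrarily small, smooth, compactly supported exterior bumps for which $A$ has no spectrum below $\lambda_N$. One has $P_\star<0$ whenever $\lambda_N$ is simple.
\end{theorem}

\begin{remark}
Let $S$ be the image of the disk by a diffeomorphism close enough to the identity in $\mathscr C^3$. Then the conclusion of Theorem \ref{ThmMain} holds if and only if $\lambda_N$ is double. Indeed, by elliptic regularity, the space spanned by the first two non-constant Neumann eigenfunctions is $\mathscr C^1$ close to that of the disk. If $\lambda_N$ is double, (\ref{CritDisk}) therefore persists. Otherwise $iii)$ applies.
\end{remark}

\begin{remark}
A double cut-off is not sufficient in general. For the equilateral triangle of side one, $k=4\pi/3$ and one can take $\varphi_1+i\varphi_2=e^{ikx}+2e^{-ikx/2}\cos(\sqrt3ky/2)$, one side being $[0;1]\times\{0\}$. At the midpoints of the sides, $P_{\varphi_1}+P_{\varphi_2}=-3k^2$. For three identical narrow bumps placed there, $m_{\X}$ is invariant under the rotation of order three and has negative trace, so it is negative definite. By Proposition \ref{PropSmall}, such bumps do not trap when they are small.
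\end{remark}

\begin{proof}
First, every non-zero $\varphi\in\cN$ takes both signs on $\partial S$. Otherwise its positive or negative part would be a non-zero element of $\mH^1_0(S)$ with Rayleigh quotient $\lambda_N<\lambda_D(S)$.

\medskip\noindent$i)$ We have $P_\varphi>0$ at a maximum of $\varphi|_{\partial S}$, so $p$ exists. Choose the axes and the sign of $\varphi$ so that $\bnu(p)=\be_x$ and $\varphi(p)>0$. Then $k\varphi\nu_x>|\partial_\tau\varphi|$ on an arc $\gamma\ni p$. If $\Gamma\subset\gamma\times\R$ and (\ref{Absurd}) holds, then (\ref{Key}) and Lemma \ref{LemPos} $i)$ give $\cE(k\varphi\nu_x-|\partial_\tau\varphi|)\le C/L$. This contradicts Lemma \ref{LemPos} $ii)$.

\medskip\noindent$ii)$ There are $\Phi=(\varphi_1,\dots,\varphi_d)$ and $\kappa\in(0;1)$ such that $|\partial_\tau\Phi|<\kappa k|\Phi|$ on $\partial S$. Assume (\ref{Absurd}). With the notation of \S\ref{ParaIneq}, set $\psi_j:=u_{\partial_\tau\varphi_j}$, $\psi:=(\sum_j\psi_j^2)^{1/2}\in\mH^1_0(\Om)$ and $I_L:=\sum_j\cE(\partial_\tau\varphi_j)$. By (\ref{Maximizer}),
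\begin{equation}\label{Shallow1}
q(\psi)\le\sum_jq(\psi_j)=I_L\le\kappa k\int_{\partial\Pi}\chi_L|\Phi|\,\psi\,d\sigma.
\end{equation}
We claim that $\|\psi\|^2\le C\delta I_L$ for small $\delta$, with $C$ independent of $\Om$ and $\delta$. Integrating along the normals to $\partial\Pi$ gives
\[
\|\psi_j\|^2_{\mL^2(\Om\setminus\Pi)}\le C\delta^2\|\nabla\psi_j\|^2,\qquad\qquad\|\psi_j\|^2_{\mL^2(\partial\Pi)}\le C\delta\|\nabla\psi_j\|^2.
\]
In $\Pi$, we have $\Delta\psi_j+k^2\psi_j=0$. Since $k^2<\lambda_D(S)$, there is $w\in\mH^2(\Pi)\cap\mH^1_0(\Pi)$ such that $-\Delta w-k^2w=\psi_j$ and $\|w\|_{\mH^2(\Pi)}\le C\|\psi_j\|_{\mL^2(\Pi)}$. Green's formula gives $\|\psi_j\|^2_{\mL^2(\Pi)}=-\int_{\partial\Pi}\psi_j\,\partial_{\nu}w\,d\sigma$, and so $\|\psi_j\|_{\mL^2(\Pi)}\le C\|\psi_j\|_{\mL^2(\partial\Pi)}$. The claim follows from (\ref{Coercive}).

For $i\in\{x,y\}$, fix $T_{ij}\in\Cc(\R^2)$ with $\sum_{i,j}T_{ij}^2\le1$ and $T_{ij}=\nu_i\varphi_j/|\Phi|$ on $\partial S$. Take $u=\psi T_{ij}$ in the definition of $\cE(k\varphi_j\nu_i)$. With (\ref{Shallow1}) and the claim, we find
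\[
\sum_{i,j}\cE(k\varphi_j\nu_i)\ge2k\int_{\partial\Pi}\chi_L|\Phi|\,\psi\,d\sigma-(\|\nabla\psi\|+C\|\psi\|)^2\ge\Big(\frac2\kappa-1-C\sqrt\delta\Big)I_L.
\]
Choose $\delta$ so that the last coefficient is larger than one. By (\ref{Key}), the left-hand side is at most $I_L+C/L$. Hence $I_L\to0$, and then $\cE(k\varphi_j\nu_i)\to0$ for all $i$, $j$. Lemma \ref{LemPos} $ii)$ gives $\Phi=0$ on $\Gamma$, a contradiction.

\medskip\noindent$iii)$ The sums in the definition of $P_\star$ form the convex hull of $\{P_\varphi\,|\,\|\varphi\|_{\mL^2(S)}=1\}$. If $P_\star<0$, the minimax theorem provides a probability measure $\mu$ on $\partial S$ such that $\varphi\mapsto\int P_\varphi\,d\mu$ is negative definite. After regularization, $\mu$ has a smooth density $h\ge0$. Choose $\X$ directed along the normals, supported near $\partial\Pi$, and equal to $h\chi\bnu$ on $\partial\Pi$. Then $\Om_\eps$ is an enlargement of $\Pi$, and Proposition \ref{PropSmall} applies.

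Finally, assume that $d=1$ and $P_\star\ge0$. Then $|\partial_\tau\varphi|\le k|\varphi|$ on the connected curve $\partial S$. By Gronwall's lemma, $\varphi$ cannot change sign on it. This contradicts the first observation of the proof.
\end{proof}

\section{Waveguides containing conductors}\label{SecMetal}

\subsection{Strategy}

A floating conductor creates the eigenvalue zero, with an electrostatic eigenfunction. To find a positive eigenvalue, we must work with (\ref{MinMaxZ}). Let $\Om$ be a waveguide and let $t$ be a function which is smooth near $\overline{M_1},\dots,\overline{M_J}$. Its level sets will be our slices. Denote by $\cW_t$ the space of compactly supported Lipschitz functions on $\R^3$ which vanish on $M_0$ and which, on each floating conductor, are $\mathscr C^1$ functions of $t$.

\begin{lemma}\label{LemSlice}
Assume that $\Om$ traps no mode. Let $\E\in\mL^2(\R^3)^3$ satisfy $\curl\E\in\mL^2(\R^3)^3$, $\E=0$ on $M_0$, and $\E=f_j(t)\nabla t$ on $M_j$ for $j\ge1$, with $f_j$ continuous. Then
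\[
\|\curl\E\|^2\ge k^2\inf_{w\in\cW_t}\|\E-\nabla w\|^2.
\]
\end{lemma}
\begin{proof}
Using cut-off functions and primitives of the $f_j$, we find $w_0\in\cW_t$ such that $\E-\nabla w_0$ vanishes outside $\Om$, and so belongs to $\HN(\Om)$. Apply (\ref{MinMaxZ}) to this field. By Lemma \ref{LemBasic}, $\Ze(\Om)$ is contained in the closure of $\nabla\cW_t$, which gives the result.
\end{proof}

\subsection{The rectangular waveguide}

Let $S=(-a/2;a/2)\times(0;b)$ with $a\ge b$, so that $k=\pi/a$. We call broad walls the faces $y=0$ and $y=b$ of $\Pi$. For $\varphi=-\sin(kx)/k$, we have $\E_\varphi=\cos(kx)\,\be_y$ and $P_\varphi=-\cos(2kx)$. So the electric energy dominates exactly when $|x|<a/4$.

\begin{theorem}\label{ThmRect}
Let $\Om\ne\Pi$ be a waveguide such that\\[2pt]
$i)$ the aperture $\Gamma:=\Om\cap\partial\Pi$ is contained in $\{|x|\ge a/4\}$;\\[2pt]
$ii)$ the added metal $K:=\overline{\Pi\setminus\Om}$ is a compact subset of $\{|x|\le a/4\}$ with finitely many connected components, none of which touches both broad walls.\\[2pt]
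Then $\Om$ traps a mode.
\end{theorem}

\begin{remark}
One of the sets $\Gamma$, $K$ may be empty. For $a>b$, neither zone can be widened: by Proposition \ref{PropSmall}, a small bump of a broad wall in $|x|<a/4$, or a small dent in $a/4<|x|<a/2$, traps no mode. Short circuits must also be excluded. Indeed, for a cylindrical post parallel to $\be_y$ which joins the broad walls, use Fourier series in $y$. The zeroth harmonic gives the Dirichlet Laplacian in a subset of a strip of width $a$, and the others have no spectrum below $\pi^2/b^2$.
\end{remark}

\begin{proof}
Assume that $\Om$ traps no mode. Let $L$ be so large that $\chi_L=1$ on $K$, and denote by $1_\Pi$ the indicator function of $\Pi$.

\medskip\noindent\textit{Construction of the test fields.} Let $K_i$ be the components of $K$. By $ii)$, there are $y_i\in\{0,b\}$ and functions $\xi_i\in\Cc(\R^3)$ with disjoint supports, such that $\xi_i=1$ near $K_i$ and $\mathrm{supp}\,\xi_i$ meets $\partial\Pi$ only in the plane $y=y_i$. Set
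\[
v:=1_\Pi\sum_i(y_i-y)\,\xi_i,\qquad\qquad\bg_0:=\chi_L1_\Pi\,\be_y.
\]
The function $v$ is Lipschitz, and $\bg_0+\nabla v=0$ a.e. outside $\Om$.

We slice with $t=x$. Set $\nabla':=(0,\partial_y,\partial_z)^\top$ and let $\mathcal G$ be the closure of $\nabla'\cW_x$ in $\mL^2(\R^3)^3$. Multiplication by a smooth function of $x$ preserves $\cW_x$ and commutes with $\nabla'$. By dominated convergence, $\mathcal G$ is therefore invariant under multiplication by any bounded measurable function of $x$, and so is $\mathcal G^\perp$. Let $\bg$ be the orthogonal projection of $\bg_0+\nabla'v$ on $\mathcal G^\perp$. There is a sequence $(w_n)$ in $\cW_x$ such that
\[
\bh:=\bg-\bg_0=\lim_{n\to+\infty}\nabla'(v+w_n)\qquad\mbox{in }\mL^2.
\]
Set $V(x):=\cos(kx)$ and $\omega(x):=\cos(2kx)$ for $|x|<a/2$, and $V=\omega=0$ elsewhere. The fields
\[
\E_n:=V\big(\bg_0+\nabla(v+w_n)\big)=\E_{\varphi,L}+V\nabla(v+w_n)
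\]
satisfy the assumptions of Lemma \ref{LemSlice}.

\medskip\noindent\textit{Energy of the test fields.} We have
\[
\curl\E_n=V'\,\be_x\times\big(\bg_0+\nabla'(v+w_n)\big)-V\chi_L'1_\Pi\,\be_x,
\]
and the two terms are pointwise orthogonal. Hence $\lim_n\|\curl\E_n\|^2\le\|V'\bg\|^2+C/L$. For $w\in\cW_x$, removing the first component of $\E_n-\nabla w$ leaves an element of $V\bg+\mathcal G$. As $V\bg\in\mathcal G^\perp$, we get $\|\E_n-\nabla w\|\ge\|V\bg\|$. Since $k^2V^2-(V')^2=k^2\omega$ and $\int\omega|\bg_0|^2=0$, Lemma \ref{LemSlice} gives
\begin{equation}\label{Rect1}
\int_{\R^3}\omega\,(|\bg|^2-|\bg_0|^2)\le C/L.
\end{equation}
Write $\omega=\omega_+-\omega_-$ with $\omega_\pm:=\max(\pm\omega,0)$.

The function $\omega_+$ vanishes for $|x|\ge a/4$. By $i)$, the two strips $\{|x|<a/4\}$ of the broad walls lie outside $\Om$. Being connected and unbounded, they lie in $\overline{M_0}$, so $v+w_n$ vanishes on them. Integrating in $y$, we obtain $(\omega_+\bg_0,\bh)=0$. Therefore $\int\omega_+(|\bg|^2-|\bg_0|^2)=\int\omega_+|\bh|^2$.

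The function $\omega_-$ vanishes for $|x|\le a/4$. If $f(x)$ is smooth and vanishes there too, then by $ii)$ the function $fv$ vanishes outside $\Om$, so it belongs to $\cW_x$. Approximating $\omega_-$ by such functions, we see that $\omega_-\bh\in\mathcal G$, whence $(\omega_-\bh,\bg)=0$. Therefore $\int\omega_-(|\bg|^2-|\bg_0|^2)=-\int\omega_-|\bh|^2$.

The two zones thus contribute with the same sign, and (\ref{Rect1}) becomes
\begin{equation}\label{Rect2}
\int_{\R^3}|\omega|\,|\bh|^2\le C/L.
\end{equation}

\noindent\textit{Conclusion.} We let $L\to+\infty$ and distinguish three cases.

If $K\ne\emptyset$, then the open set $\Pi\setminus\overline\Om$ is not empty, because $\Om$ is Lipschitz. On this set $\bh=-\be_y$, which contradicts (\ref{Rect2}).

If $\Gamma$ meets a broad wall, it contains a point of this wall with $a/4<|x|<a/2$. Take $w\in\Cc(\Om)$ non-negative, positive at this point, and supported in $\{a/4<|x|<a/2\}$ away from the other broad wall. From $(\bg,\nabla'w)=0$, we get $\int_\Gamma w\,d\sigma=|(\bh,\nabla'w)|$ for large $L$. The right-hand side tends to zero by (\ref{Rect2}), which is absurd.

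In the remaining case, $\Om\supsetneq\Pi$ and both broad walls lie in $\overline{M_0}$. Then $\E_{\varphi,L}$ belongs to $\HN(\Om)$ and is orthogonal to $\Ze(\Om)$. Pick $\F\in\Cc(\Om)^3$ with $F_z=0$ and $\int_\Gamma\varphi\,\F\cdot\btau\,d\sigma=1$. The projection of $\E_{\varphi,L}-\eps\F$ on $\Ze(\Om)$ has norm at most $\eps\|\F\|$. So (\ref{MinMaxZ}), (\ref{Trunc}) and (\ref{ChargeCurrent}) give $0\le C/L-2k^2\eps+C\eps^2$ for large $L$. This is false for small $\eps>0$.
\end{proof}

\subsection{Obstacles in a waveguide of arbitrary section}

Here $S$ is any bounded simply connected Lipschitz domain.

\begin{theorem}\label{ThmObst}
Let $p\in S$ be such that $P_\varphi(p)<0$ for some $\varphi\in\cN$. Then there is a neighborhood $\mathcal U$ of $p$ such that every waveguide $\Om=\Pi\setminus K$, with $K$ a non-empty compact subset of $\,\mathcal U\times\R$, traps a mode.
\end{theorem}

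\begin{remark}
Such points always exist. Indeed $\int_SP_\varphi=0$. If $P_\varphi$ vanished identically, we would have $|\nabla\varphi|=k|\varphi|$, and $\varphi$ could not change sign.
\end{remark}

\begin{proof}
We slice with $t:=\varphi$. Since $\nabla\varphi(p)\ne0$, integration along the flow of $\E_\varphi$ gives a smooth function $s(x,y)$ near $p$ such that $\E_\varphi\cdot\nabla s=|\E_\varphi|^2$. Then $(t,s)$ are local coordinates, and there is a smooth function $\beta$ such that
\[
\E_\varphi=\nabla s+\beta(t,s)\nabla t.
\]
Taking the curl and using $|\nabla s\times\nabla t|=|\nabla\varphi|^2$, we find $|\partial_s\beta|\,|\nabla t|=k^2|\varphi|/|\nabla\varphi|$, which is less than $k$ at $p$. We restrict ourselves to a small coordinate rectangle $Q$ around $p$, with $\overline Q\subset S$. Outside the range of $s$ in $Q$, we redefine $\beta$ so that it is smooth for all $s\in\R$, $\partial_s^2\beta$ is bounded, and
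\[
\sup|\partial_s\beta|\;\sup_Q|\nabla t|\le\kappa k\qquad\mbox{for some }\kappa<1.
\]
Let $\zeta=\zeta_1(t)\zeta_2(s)$ be smooth, supported in $Q$ and equal to one in a neighborhood $\mathcal U$ of $p$, with $0\le\zeta_1,\zeta_2\le1$. For a compactly supported Lipschitz function $v$ which vanishes outside $\Pi$, set
\[
\F:=\zeta\,\big(\beta(t,s+v)-\beta(t,s)\big)\nabla t.
\]
Derivatives with respect to $t$ do not contribute to $\curl\F$. Hence $|\F|\le C|v|$ and $|\curl\F|\le\kappa k|\nabla v|+C|v|$, with $C$ independent of $\zeta_1$. The H\"older and Sobolev inequalities in each cross-section give $\|v\|_{\mL^2(\mathrm{supp}\,\zeta\times\R)}\le C|\mathrm{supp}\,\zeta|^{1/4}\|\nabla v\|$. Fix $\eps>0$ such that
\begin{equation}\label{ChoiceEps}
(\kappa k+\eps)(1+\eps)<k\big(1-\eps(1+\eps)\big).
\end{equation}
Keeping $\zeta_2$ fixed and shrinking the support of $\zeta_1$, we can ensure that for all $v$,
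\begin{equation}\label{BoundF}
\|\F\|\le\eps\|\nabla v\|,\qquad\qquad\|\curl\F\|\le(\kappa k+\eps)\|\nabla v\|.
\end{equation}
This determines $\mathcal U$.

Now let $K$ be as in the statement, and assume that $\Om$ traps no mode. Let $\mathcal V$ be the set of functions $v$ as above such that $s+v=c_j(t)$ on each floating conductor $M_j$, with $c_j$ of class $\mathscr C^1$. It is a non-empty affine space directed by $\cW_t$. Set $m:=\inf_{v\in\mathcal V}\|\nabla v\|$. We have $m>0$, because $\E_\varphi\cdot\nabla v=-|\E_\varphi|^2$ on the $M_j$. Choose $v\in\mathcal V$ with $\|\nabla v\|\le(1+\eps)m$, and set $\E:=\E_{\varphi,L}+\F+\nabla v$ for large $L$. On $M_j$, we have $\E=(c_j'(t)+\beta(t,c_j(t)))\nabla t$, so Lemma \ref{LemSlice} applies.

For $w\in\cW_t$, the function $v-w$ belongs to $\mathcal V$ and its gradient is orthogonal to $\E_{\varphi,L}$. Thus
\[
\|\E-\nabla w\|^2\ge\|\E_{\varphi,L}\|^2+2(\E_{\varphi,L},\F)+(m-\|\F\|)^2.
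\]
Moreover $\fa(\E_{\varphi,L},\F)=0$ for large $L$, because $\F$ has compact support in $\Pi$ and $\curl\curl\E_\varphi=k^2\E_\varphi$ there. Lemma \ref{LemSlice} and (\ref{Trunc}) then give
\[
0\le C/L+\|\curl\F\|^2-k^2(m-\|\F\|)^2.
\]
By (\ref{ChoiceEps}) and (\ref{BoundF}), the right-hand side is negative for large $L$, a contradiction.
\end{proof}

\section{Concluding remarks}

Although Maxwell's operator obeys no general monotonicity principle, we have seen that the sign of the pressure controls large perturbations of the round, square and rectangular guides. Some questions remain open.\\[2pt]
- For which sections does Theorem \ref{ThmMain} hold? For smooth ones, $P_\star\ge0$ is necessary and (\ref{CritDisk}) is sufficient. The result is true for the square and false for the equilateral triangle. We do not know the answer for the other regular polygons.\\[2pt]
- If an enlargement contains a floating conductor, the inequality $\inf\sigma(A)<\lambda_N$ is trivial because zero is an eigenvalue. Theorems \ref{ThmRect} and \ref{ThmObst} give a positive eigenvalue in the presence of such conductors, but Theorems \ref{ThmMain} and \ref{ThmGeneral} do not. Is there always one?\\[2pt]
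- The proof of Theorem \ref{ThmConstr} uses the rotational symmetry. Is there an analogue for large constrictions of other guides?

\section{Appendix}

\subsection{Proof of Lemma \ref{LemBasic}}

Let $(\E_n)$ be a normalized singular sequence for $A$ at some $\lambda\in\sigma_{\mathrm{ess}}(A)$. It is bounded in $\XN(\Om)$ and converges weakly to zero. In a bounded Lipschitz domain, the space of fields of $\HN$ with divergence in $\mL^2$ is compactly embedded in $\mL^2$ \cite{Webe80}. Hence $\E_n\to0$ in $\mL^2$ on bounded sets. Let $\zeta_m$ be a smooth cut-off function on $\Om$, supported in the $m$-th branch and equal to one far in that branch. Then $\zeta_m\E_n$ belongs to $\HN(S_m\times\R)$, and its divergence tends to zero in $\mL^2$. By the Poincar\'e inequality, so does its projection on $\Gr(S_m\times\R)$. Applying (\ref{MinMaxG}) in each straight guide and summing over $m$, we obtain $\lambda\ge\min_m\lambda_N(S_m)\ge\lambda_N$.

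A field of $\Ze(\Om)$ is curl free in $\R^3$, so it equals $\nabla\psi$ for some $\psi\in\mL^6(\R^3)$. The function $\psi$ is constant on each $M_j$, and it vanishes on $M_0$, which has infinite measure. The Poincar\'e inequality in the branches gives $\psi\in\mH^1(\R^3)$. After subtracting a smooth compactly supported function which takes the same constant values on $M_0,\dots,M_J$, we are left with an element of $\mH^1_0(\Om)$. This proves that $\Ze(\Om)$ lies in the stated closure, and that $\Ze(\Om)=\Gr(\Om)$ when $J=0$. The reverse inclusion is clear.\hfill$\square$

\subsection{Proof of Lemma \ref{LemDir}}

Set $\lambda:=\lambda_D(\Om)$. As in \cite{Rohl25,BCF25,FeMa26}, we use test fields $u\be_i$ with $u\in\Cc(\Om)$. We have $\sum_i\|\curl(u\be_i)\|^2=2\|\nabla u\|^2$. By the Fourier transform,
\[
\sum_i\dist(u\be_i,\Gr(\Om))^2\ge\sum_i\dist(u\be_i,\Gr(\R^3))^2=2\|u\|^2.
\]
This gives $\inf\sigma(A)\le\lambda$, which settles the case $\lambda=0$.

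Assume that $\lambda>0$ and set $q_\lambda(u):=\|\nabla u\|^2-\lambda\|u\|^2\ge0$. Take $u_n\in\Cc(\Om)$ with $\|u_n\|=1$ and $q_\lambda(u_n)\to0$. After extracting a subsequence and relabeling the axes, we have $\|\partial_xu_n\|^2\to s\lambda$ with $s\ge1/3$. Let $\psi\in\mH^1_0(\Om)$ satisfy $\|\nabla\psi\|=1$, and set $I_n:=(\partial_xu_n,\psi)$. We use a variational form of the Thomas--Reiche--Kuhn sum rule. For all real $\xi$, $\eps$,
\[
0\le q_\lambda\big(e^{i\xi x}(u_n+i\eps\psi)\big)=q_\lambda(u_n)+\eps^2q_\lambda(\psi)-4\xi\eps I_n+\xi^2(1+\eps^2\|\psi\|^2).
\]
The discriminant in $\xi$ is non-positive. Choosing $\eps=\eps_n\to0$ such that $q_\lambda(u_n)/\eps_n^2\to0$, we get $4I_n^2\le q_\lambda(\psi)+o(1)$. The Cauchy--Schwarz inequality gives $I_n^2/s\le\lambda\|\psi\|^2+o(1)$. Both remainders are uniform in $\psi$, because $\|\psi\|^2\le1/\lambda$. Adding the two estimates yields $(4+1/s)I_n^2\le1+o(1)$. Taking the supremum over $\psi$, we deduce
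\[
\dist(u_n\be_x,\Gr(\Om))^2\ge\frac{1+3s}{1+4s}-o(1),\qquad\mbox{while}\qquad\|\curl(u_n\be_x)\|^2\to(1-s)\lambda.
\]
By (\ref{MinMaxG}), $\inf\sigma(A)\le\big(1-\frac{4s^2}{1+3s}\big)\lambda\le\frac79\lambda$.\hfill$\square$

\end{document}
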